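# Gibbs generators and the law of series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ergodic system of finite positive entropy has a finite generator with the following property. The conditional distribution of the present symbol, given the past, or given the past and the future together, is strictly positive and depends continuously on the condition. Each of these two distributions determines the process among all stationary ones. Thus every such system is isomorphic to a process which is both a unique $g$-measure and a unique stationary Gibbs state. In particular, every K-automorphism of finite entropy has a generator with trivial two-sided tail. In such a generator no long block repels its own repetitions. Attracting cannot always be removed: we construct a K-automorphism in which every finite generator attracts strongly.

## Note

This paper grew out of a question about the work of Downarowicz and Lacroix [D-L]: which of the phenomena found there belong to the dynamical system, and which to the partition used to observe it? The answer rests on a generator theorem whose statement does not involve return times. We prove that theorem first, and come back to limit laws toward the end.

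## Introduction

Downarowicz and Lacroix showed that in an ergodic process of positive entropy, most long blocks occur either as they would in an independent process or in clusters. They may *attract* their repetitions, but only a small minority can *repel* them. The exceptional blocks do exist, and a typical partition of any such system attracts strongly.

The main obstacle in their proof is *bilateral determinism*: the remote past and the remote future together may determine the present, even in positive entropy. It was discovered by Gurevič [G]. Ornstein and Weiss [O-W] proved that every ergodic system of finite entropy has a bilaterally deterministic generator. Their theorem does not say whether this behavior can always be avoided. To our knowledge, it has not been known whether every K-automorphism of finite entropy has a generator with trivial two-sided tail.

At the opposite extreme are the *Gibbs measures*, in which the law of one symbol, given all the others, is positive and continuous. Their one-sided analogs are the *$g$-measures* of Keane [Ke]. Neither class contains the other ([F-G-M], [B-E-E-L]). With a good modulus of continuity, these processes are isomorphic to Bernoulli shifts.

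With continuity alone, other behavior is known through examples. Bramson and Kalikow [B-K] found a function $g$ with several $g$-measures. Quas [Q] found an ergodic $g$-measure that is not weakly mixing, and [B-C-J-Ö] gives a unique one that is not weakly mixing. In two dimensions, Hoffman [Ho] built a Markov field which is K but not Bernoulli.

The closest general result is due to Kalikow [Ka], continuing [K-K-W]. He represented every positive entropy system with the weak Pinsker property by a process with continuous one-sided conditional probabilities, on an *infinite* alphabet. Every ergodic measure is also an equilibrium state of some continuous potential [I-P], but this says nothing about its conditional probabilities.

We show that **every ergodic system of finite positive entropy is, on a finite alphabet, both a Gibbs measure and a $g$-measure**. The measure is moreover unique in both senses, so the result is an analog of the Jewett–Krieger theorem for these two classes. The entropy assumptions are obviously necessary.

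The proof uses Austin's weak Pinsker theorem, Thouvenot's relative version of Ornstein theory, and a coding theorem of Kieffer. The use of ever weaker influences over ever longer ranges goes back to [B-K]. Our randomized decoder is the "exponential mechanism" of McSherry and Talwar [M-T].

## Rigorous definitions and statements

A *system* is an invertible measure-preserving transformation of a standard probability space. A *process* is a system $(\mathcal P^{\mathbb Z},\mu,\sigma)$, where $\mathcal P$ is finite and $\sigma$ is the shift.

**Definition 1.** A process is *regular* if there are continuous functions $g:\mathcal P^{(-\infty,0]}\to(0,1)$ and $G:\mathcal P^{\mathbb Z}\to(0,1)$ such that, almost surely,
$$g(x)=\mu(x_0\mid x_t,\ t<0),\qquad G(x)=\mu(x_0\mid x_t,\ t\ne0).$$
It is *strictly regular* if, in addition, no other shift-invariant measure admits the same $g$, and no other admits the same $G$. A *Gibbs generator* is a finite generating partition whose process is strictly regular.

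The main result is the following.

**Theorem 1.** *Every ergodic system with entropy $0<h<\infty$ has a Gibbs generator. For any $\epsilon>0$ it can be chosen so that $g(x)$ and $G(x)$ differ everywhere by less than $\epsilon$ from the unconditional probability of the symbol $x_0$.*

For a block $B\in\mathcal P^n$, let $F_B(t)$ be the probability that $B$ starts at some time in $[1,t/\mu(B)]$. As in [D-L], $B$ *repels with intensity $\epsilon$* if $F_B(t)\ge1-e^{-t}+\epsilon$ for some $t$. A process *attracts strongly* if, along a set of lengths $n$ of upper density 1, we have $F_{x[0,n)}(t)\to0$ in measure for every $t$. The *two-sided tail* is the intersection over $m$ of the sigma-fields generated by $\{x_t:|t|\ge m\}$.

**Theorem 2.** *Let the process be ergodic and regular.*

1. *Its two-sided tail equals its Pinsker sigma-field. Consequently, a nontrivial ergodic system of finite entropy is a K-automorphism if and only if it has a finite generator with trivial two-sided tail.*
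2. *For every $\epsilon>0$ and all sufficiently large $n$, no block of length $n$ repels with intensity $\epsilon$.*

**Theorem 3.** *There is a K-automorphism of finite entropy in which every finite generator attracts strongly. None of its finite generators is strongly mixing in the sense of Rosenblatt.*

## Interpretation and its limits

Theorems 1 and 2 say that bilateral determinism beyond the Pinsker factor, and the exceptional repelling blocks, are always caused by the choice of partition. One change of generator removes both and loses no information about the system. Theorem 3 says that attracting can belong to the system itself.

Theorem 1 also shows how little the local rules of a process reveal about its structure. Take any ergodic zero entropy system times a Bernoulli shift, or any non-Bernoulli K-automorphism of finite entropy. It can be produced by rolling a die whose bias depends continuously, and arbitrarily weakly, on the earlier outcomes.

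Three limits should be kept in mind.

- We obtain no modulus of continuity.
- "Gibbs" refers to continuous positive conditional probabilities. We do not claim an absolutely summable shift-invariant interaction.
- Uniqueness is asserted among stationary measures. This restriction is needed in general, since conditioning a Gibbs measure on a nontrivial tail event produces another one.

## Notation and preliminary facts

Logarithms are natural, and $H(p)$ is the entropy of the vector $(p,1-p)$. The letter $\mathbf B$ denotes a Bernoulli shift on a finite alphabet. An isomorphism is *over $Y$* if it acts as the identity on the common factor $Y$. We use freely Ornstein's theorem that Bernoulli shifts of equal entropy are isomorphic [O].

**Fact 1** (Austin [A]). *If $Y$ is ergodic, $0<h(Y)<\infty$ and $\eta>0$, then $Y\cong Y'\times\mathbf B$, where $h(Y')<\eta$ and $Y'$ has a nontrivial Bernoulli factor.*

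The last clause is obtained by moving a small direct factor of $\mathbf B$ into $Y'$.

**Fact 2** (Thouvenot [T]). *Let $Y$ be ergodic, of finite entropy. Every factor of $Y\times\mathbf B$ that contains $Y$ is isomorphic over $Y$ to some $Y\times\mathbf B'$, with $\mathbf B'$ possibly trivial.*

**Fact 3** (Kieffer [Ki]). *Let $(\zeta_t)$ be a finite-valued, stationary, finitely dependent process. Let $\psi$ be a function such that $\psi(1,\zeta_0)$ and $\psi(-1,\zeta_0)$ have different laws. Then there is $C>0$ with the following property. Every aperiodic ergodic system $(Y,T)$ with $h(Y)<C$ admits a function $s:Y\to\{-1,1\}$ such that, for $y$ independent of $\zeta$, the sequence $\big(\psi(s(T^ty),\zeta_t)\big)_{t\in\mathbb Z}$ almost surely determines $y$.*

Kieffer's theorem gives error-free stationary transmission of any aperiodic ergodic source over a totally ergodic, $\bar d$-continuous channel whose Shannon capacity exceeds the entropy of the source. The channel above has no input memory and finitely dependent noise, so it qualifies. Independent inputs show that its capacity is positive.

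**Fact 4** (McDiarmid [Mc]). *Let $S$ be a function of $m$ independent variables, such that changing one variable changes $S$ by at most $D$. Then $\mathbb P\{|S-\mathbb ES|\ge\lambda\}\le2\exp(-2\lambda^2/(mD^2))$.*

The remaining two facts are standard.

**Fact 5.** *Let $(\omega_t)$ be a finite-valued i.i.d. sequence. For each $t$, let $w_t$ be a function of $\omega[t-r,t]$ with values in $[\frac12,2]$. Let $\mathbb E_{m,n}$ be the expectation for the law of $\omega$ reweighted by $\prod_{t=m}^nw_t$ and normalized, where the coordinates left of $m$ are either random or fixed arbitrarily.*

*If $\varphi$ is a function of $\omega[-r,r]$, then $\mathbb E_{m,0}\varphi$ converges as $m\to-\infty$, and $\mathbb E_{m,n}\varphi$ converges as $m\to-\infty$ and $n\to\infty$. The limits do not depend on the fixed coordinates. The speed of convergence depends only on $r$, on $\sup|\varphi|$ and on the law of $\omega_0$.*

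Indeed, under the reweighted law the consecutive $r$-blocks form a Markov chain in either direction, with transition probabilities bounded below. Doeblin's coupling shows that the influence of each end decays geometrically.

**Fact 6.** *In a regular process, the conditional probability of an $m$-block given its exterior varies with the exterior by a factor $e^{o(m)}$, uniformly in the block. The same holds for conditioning on the past. Hence two stationary measures with the same $G$, or with the same $g$, give each $m$-block probabilities whose ratio is $e^{o(m)}$.*

Indeed, the ratio of the conditional probabilities of two blocks is a product of at most $m$ ratios of values of $G$, obtained by changing one symbol at a time. A change of the exterior affects the logarithms of these ratios by bounded amounts, which tend to zero with the distance from the ends of the block. For $g$, use the chain rule.

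## The idea of the proof and the basic lemma

Write the system as $Y_0\times\mathbf B$, where $Y_0$ has tiny entropy. Toss coins whose biases are slightly shifted by a signal encoding a point of $Y_0$. If the tosses determine that point, then by Fact 2 they generate $Y_0$ times a Bernoulli shift. After an adjustment of entropy, this is the original system. The conditional probabilities are nearly constant. They need not be continuous, because they depend on the hidden point.

Now split again, $Y_0=Y_1\times\mathbf B'$. Broadcast the point of $Y_1$, ahead of time, by a much weaker signal on a sparser set of coins. Replace the old signal by a *relay*, which reads these coins and imitates the old signal using its own copy of $\mathbf B'$. The discontinuity is now only as large as the new signal. We repeat this indefinitely.

$$Y_k\ \longrightarrow\ \boxed{\text{coins of level }k}\ \xrightarrow{\ \text{relay}\ }\ \boxed{\text{coins of level }k-1}\ \xrightarrow{\ \text{relay}\ }\ \cdots\ \xrightarrow{\ \text{relay}\ }\ \boxed{\text{coins of level }0}$$

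*Figure 1: The $k$-th stage. The hidden system acts directly only on the top level, with strength $\gamma_k\to0$.*

There are two difficulties. First, an ordinary decoder can change its decision when one toss changes. This would alter the likelihood of a long stretch of the future and destroy two-sided continuity. We therefore let the relay decide at random, in such a way that one toss barely affects the probability of any decision.

Second, a limit of processes isomorphic to a given system need not be isomorphic to it. We must realize consecutive stages as arbitrarily close generators of one space. This is the role of the basic lemma.

**Lemma 0.** *Let $Y$ be aperiodic and ergodic, and let $P,P'$ be finite-valued functions on $Y\times\mathbf B$. Suppose there is an invariant law $\lambda$ of triples $(y,b,b')$ under which $(y,b)$ and $(y,b')$ both have the product distribution, and*
$$\lambda\{P(y,b)\ne P'(y,b')\}<\epsilon.$$
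*Then there is an automorphism $\Phi$ of the system $Y\times\mathbf B$ such that $P\ne P'\circ\Phi$ on a set of measure less than $\epsilon$.*

*Proof.* By approximation, we may assume that $P$ and $P'$ depend on $b$ only through $b[-r,r]$. Let $\mathbf p$ be the distribution of $b_0$. Fix a small $\delta$, and take a Rokhlin tower in $Y$ of large height $N$ and of measure greater than $1-\delta$.

For $y$ in the base and two $N$-words $b,b'$, define the *cost* as the number of $t\in[r,N-r)$ with $P(T^ty,\sigma^tb)\ne P'(T^ty,\sigma^tb')$. Given $y$, the measure $\lambda$ couples two words, each of law $\mathbf p^N$. Let $c(y)$ be the expected cost. By invariance, the integral of $c$ over the base is at most $\lambda\{P\neq P'\}$.

Consider the class of all $N$-words with given letter frequencies, lying within $\delta$ of $\mathbf p$ in $\ell^1$. Move each of the two coupled words to a nearest word of this class in the Hamming metric, chosen uniformly. This operation commutes with permutations of coordinates, so both resulting words are uniform on the class. For large $N$ it changes on average fewer than $\delta N$ letters of each word. The expected cost is now at most $c(y)+2(2r+1)\delta N$.

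By Birkhoff's theorem on doubly stochastic matrices, some permutation of the class has no greater average cost. Select one, measurably in $y$. On all other classes use the identity. Together these permutations preserve $\mathbf p^N$.

Let $\Phi$ fix $y$, and apply the selected permutation to the portion of $b$ read during each passage through the tower. This map is invertible, preserves the measure and commutes with the transformation. The measure of $\{P\ne P'\circ\Phi\}$ exceeds $\lambda\{P\ne P'\}$ by at most
$$2(2r+1)\delta+\delta+2r/N+o(1),$$
where the last term accounts for the other classes. This is as small as we wish. $\square$

## The proof

Fix $p\in(0,\frac14)$ with $H(p)+H(2p)<h/2$. We construct processes with symbols $x_t=(v_t,u_t)\in\{0,1\}^2$. The $v_t$ are i.i.d. with $\mathbb P\{v_t=1\}=p$.

The *address* $j_t$ is the length of the run of ones in $v$ ending at $t$, so that $j_t=0$ when $v_t=0$. The time $t$ has *level* $k$ if $j_t\in\{2k,2k+1\}$. An infinite run gives no level. Changing $v_0$ affects only the addresses at time 0 and in the run of ones that follows it. Along these times the addresses increase strictly or are all infinite. Hence:

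$$\text{a change of one symbol of }x\text{ creates at most one, and destroys at most one, time with a given finite address.}\tag{1}$$

A *signal* is a sequence of pairs $s_t=(s_t(0),s_t(1))\in\{-1,1\}^2$. We will choose *strengths* $\gamma_k>0$ with $\gamma_0\le\frac12$ and $\gamma_{k+1}\le\gamma_k/2$. Let $\xi_t$ be i.i.d., uniform on $[0,1]$. A signal $s^k$ acts on level $k$ by the rule

$$u_t=1\iff\xi_t<p\,\big(1+\gamma_ks^k_t(i)\big),\qquad\text{when }j_t=2k+i,\ i\in\{0,1\}.\tag{2}$$

**Definition 2.** A *relay of level $k$* consists of a finite-valued i.i.d. sequence $\omega^k$ and a rule
$$s^k_t=\Psi_k\big(\omega^k[t-r,t],\,x[t-r,t)\big),$$
with $r$ finite, which has two properties.

- It reads $x$ only through the numbers $Z_t=1_{\{j_t=2k+2\}}(u_t-p)$.
- If two fixed inputs $x$ differ at one coordinate, the two resulting laws of the entire signal $s^k$ bound each other up to the factor $e^{\gamma_k}$.

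**Definition 3.** A *$k$-th stage* consists of strengths $\gamma_0,\dots,\gamma_k$, relays of levels $0,\dots,k-1$, an ergodic system $Y_k$ of finite positive entropy, and a function $s:Y_k\to\{-1,1\}^2$. Its *output* $x^k$ is defined as follows.

- Above level $k$, put $u_t=1$ if and only if $\xi_t<p$.
- On level $k$, use (2) with the *top signal* $s^k_t=s(T^ty)$.
- On levels $k-1,\dots,0$, in this order, use (2) with the signals of the relays.

Here $y,v,\xi,\omega^0,\dots,\omega^{k-1}$ are independent. All of them except $y$ form the *noise*. The stage is *faithful* if $x^k$ almost surely determines $y$.

The symbol $x^k_0$ is a function of the top signal and of the noise on a bounded interval $[-r,0]$. It depends on each $\xi_t$ only through finitely many comparisons. So the output is a factor of $Y_k$ times a Bernoulli shift on a finite alphabet.

By a *test function* we mean the indicator of a cylinder on nonpositive coordinates. We write $A_nf=\frac1n\sum_{t=0}^{n-1}f\circ\sigma^t$. The next lemma is the heart of the proof.

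**Lemma 1.** *Let a $k$-th stage, a number $\epsilon>0$ and finitely many test functions $f$ be given. There are a splitting $Y_k=Y_{k+1}\times\mathbf B$ and a faithful $(k+1)$-th stage with hidden system $Y_{k+1}$, keeping the given strengths and relays, such that:*

*(a) The outputs $x^k$ and $x^{k+1}$ have a stationary coupling in which they use the same point of $Y_{k+1}$, and $\mathbb P\{x_0^k\ne x_0^{k+1}\}<\epsilon$.*

*(b) There is an $n$ with the following property. For every $l>k$, every $l$-th stage keeping $\gamma_0,\dots,\gamma_{k+1}$ and the relays of levels $0,\dots,k$, and each given $f$, almost surely*
$$\big|\,\mathbb E\big[A_nf(x^l)\mid x^l_t,\ t<0\big]-\mathbb Ef(x^k)\,\big|<\epsilon.$$

*Proof. Parameters.* Choose $r$ so that each $f$ depends only on the coordinates in $[-r,0]$, and so that $x^k_0$ and each $f(x^k)$ are functions of the top signal and the noise on $[-r,0]$. We may assume $\epsilon<1$. Put
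$$\delta=\frac{\epsilon}{10(r+1)},\qquad\gamma_{k+1}=\min\Big\{\delta,\frac{\gamma_k}2\Big\},\qquad\theta=\frac{\gamma_k}4,\qquad a=p\,\gamma_{k+1}\,\mathbb P\{j_0=2k+2\}.$$
Take an integer $M$ with $1/M+e^{-M}<\delta$, and then $\eta>0$ with
$$3M^2\eta<\min\{a^2/360,\ \theta a/3\}.\tag{3}$$
By (2), the times with address $2k+3$ form a channel as in Fact 3. We also require $\eta$ to be less than the constant $C$ of this channel.

Apply Fact 1 with this $\eta$, and write the points of $Y_k=Y_{k+1}\times\mathbf B$ as $(y,b)$. Let the component $s(1)$ of the new top signal be the function on $Y_{k+1}$ provided by Fact 3. This makes the new stage faithful, whatever we choose next.

Approximate the old top signal. There are a finite-valued function $R$ on $Y_{k+1}$, a number $r_0$ and a map $\phi$ such that, with $R_t=R(T^ty)$ and $\beta_t=b_{t+r_0}$,
$$\mathbb P\big\{s^k_t\ne\phi(R_t,\beta[t-2r_0,t])\big\}<\delta.\tag{4}$$
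We refine $R$ so that it includes the zero coordinate of a nontrivial i.i.d. factor of $Y_{k+1}$.

For a word $w[-r,0]$ in the alphabet of $R$, let $\bar f(w)$ be the expected value of $f$ at the output of the $k$-th stage, when its top signal is replaced by $\phi(w_t,\beta[t-2r_0,t])$. Put $f^*=\mathbb E\bar f(R[-r,0])$. By (4),
$$|f^*-\mathbb Ef(x^k)|\le(r+1)\delta.\tag{5}$$

*The dictionary.* Let $N$ be large. Put $L=M^2N$, $q=1/(MN)$, and
$$\alpha_i=q(1-q)^{N+i}\qquad\text{for }r+2r_0\le i<L.$$
As $N\to\infty$, the sum $\sum_i\alpha_i$ tends to $e^{-1/M}(1-e^{-M})>1-\delta$.

For a word $w$ on $[-N,N+L)$, its *windows* are the words $w^{(t)}=w[t,t+N+L)$ for $-N\le t<0$. Each window covers $[0,L)$. There are sets $\mathcal W$ of such words, containing $R[-N,N+L)$ with probability tending to 1, for which:

1. $\#\mathcal W\le\exp(3M^2\eta N)$;
2. the $N$ windows of each $w\in\mathcal W$ are distinct;
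3. $\big|\sum_i\alpha_i\big(\bar f(w[i-r,i])-f^*\big)\big|\le\delta$ for each $w\in\mathcal W$ and each given $f$.

The first property comes from the Shannon–McMillan–Breiman theorem, since the words have length at most $3M^2N$. The second holds because the i.i.d. component of $R$ makes the equality of two given windows exponentially unlikely. The third follows from the mean ergodic theorem, since the sequence of weights $\alpha_i$ has total variation at most $2q$.

*The code.* Let $c$ assign a sign to every word of length $N+L$. Define the remaining component of the new top signal by
$$s^{k+1}_t(0)=c\big(R[t,t+N+L)\big).$$
At every time $\tau$, give each $w\in\mathcal W$ the score
$$S_\tau(w)=\sum_{t=-N}^{-1}Z_{\tau+t}\,c(w^{(t)}).$$
Using fresh randomness, draw a *guess* $W_\tau\in\mathcal W$ with probabilities proportional to $\exp(\theta S_\tau(w))$. We claim that for large $N$ some $c$ satisfies
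$$\mathbb P\{W_0[0,L)\ne R[0,L)\}<\delta.\tag{6}$$

Choose the values of $c$ as independent fair signs. Fix the true word $w^*=R[-N,N+L)\in\mathcal W$ and any $w\in\mathcal W$. Given the signal, $Z_t$ has mean $a\,s_t^{k+1}(0)$. So $\mathbb ES_0(w^*)=aN$. If $w[0,L)\ne w^*[0,L)$, then $w^{(t)}\ne w^{*(t)}$ for every $t$, and so $\mathbb ES_0(w)=0$.

For large $N$, the score $S_0(w)$ depends on at most $5N$ independent variables. These are the values of $c$ at the windows of $w$ and $w^*$, and the relevant $v_t$ and $\xi_t$. By (1) and the distinctness of windows, changing one variable changes at most two terms, each by at most 2. Fact 4 gives
$$\mathbb P\{|S_0(w)-\mathbb ES_0(w)|\ge aN/3\}\le2e^{-a^2N/360}.$$
By (3), with probability tending to 1 there is no such deviation for any $w\in\mathcal W$. In that case a wrong guess has probability at most $\#\mathcal W\cdot e^{-\theta aN/3}$, which also tends to 0 by (3). Thus (6) holds on average over $c$, and hence for some $c$. Fix $N$ and $c$.

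*The relay.* Mark each time independently with probability $q$. Call a mark at $\tau$ *active* if there is no mark in $[\tau-N,\tau)$. If the last mark $\tau\le t$ is active and $t-\tau<L$, let $\hat R_t$ be the letter of $W_\tau$ at position $t-\tau$. Otherwise let $\hat R_t$ be a fixed letter. The relay emits
$$s^k_t=\phi\big(\hat R_t,\beta[t-2r_0,t]\big).$$
Its noise $\omega^k_t$ consists of $\beta_t$, the mark at $t$, and the randomness used to draw $W_t$. The last can be taken finite-valued, since only finitely many distributions occur.

We check the second condition of Definition 2. By (1), a change of one symbol of $x$ changes at most two of the $Z_t$, each by at most 1. Fix the marks and $\beta$. Only the guesses at active marks are used, and the intervals $[\tau-N,\tau)$ read by them are disjoint. So the scores at these marks change by at most $\Delta_\tau$, where $\sum_\tau\Delta_\tau\le2$. For a fixed input the guesses are independent, and the law of $W_\tau$ changes by a factor at most $e^{2\theta\Delta_\tau}$. The total factor is at most $e^{4\theta}=e^{\gamma_k}$, as required.

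*Proof of (a).* Run both stages with the same $y$, $b$, $v$, $\xi$ and $\omega^0,\dots,\omega^{k-1}$. The number $\alpha_i$ is the probability that the last mark up to time $t$ lies at $t-i$ and is active. The marks are independent of $y$ and of the guesses, so (6) gives $\mathbb P\{\hat R_t\ne R_t\}<2\delta$.

By (4), the two signals of level $k$ differ at a given time with probability less than $3\delta$. The new top signal alters a given symbol with probability at most $\delta$. Therefore
$$\mathbb P\{x^k_0\ne x_0^{k+1}\}\le3(r+1)\delta+\delta<\epsilon.$$

*Proof of (b).* Consider an $l$-th stage as in the statement. Let $\mathcal F$ be generated by its hidden point and by all its noise at negative times. The past of $x^l$ is $\mathcal F$-measurable, so it suffices to condition on $\mathcal F$.

Let $x^\circ$ agree with $x^l$, except that above level $k$ we put $u_t=1$ if and only if $\xi_t<p$. For $t\ge r$, the values $f(\sigma^tx^l)$ and $f(\sigma^tx^\circ)$ differ with conditional probability at most $(r+1)\delta$.

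Let $t\ge N+L$. Suppose that the last mark up to $t$ is active and lies at $\tau=t-i$, where $r+2r_0\le i<L$. Then $f(\sigma^tx^\circ)$ is a function of $W_\tau[i-r,i]$ and of the variables $v,\xi,\beta,\omega^0,\dots,\omega^{k-1}$ on $[\tau,t]$. These variables, together with the marks on $[\tau-N,t]$, are independent of $\mathcal F$ and $W_\tau$ jointly. Indeed, $W_\tau$ reads only level $k+1$ before time $\tau$, and that level does not depend on the marks of this relay. Hence, up to an error of at most $1-\sum_i\alpha_i<\delta$,
$$\mathbb E[f(\sigma^tx^\circ)\mid\mathcal F]-f^*=\sum_i\alpha_i\,\mathbb E\big[\bar f(W_{t-i}[i-r,i])-f^*\mid\mathcal F\big].$$

Sum over $t<n$ and group the terms by $\tau=t-i$. Every guess lies in $\mathcal W$, whether or not it is correct. So by the third property of $\mathcal W$, each complete group contributes at most $\delta$ in absolute value. The incomplete groups and the initial values of $t$ contribute $O(N+L)$.

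Divide by $n$ and use (5). For large $n$, not depending on $l$, the total error is at most $2(r+1)\delta+3\delta<\epsilon$. $\square$

**Lemma 2.** *Suppose that a sequence of stages is given, each keeping the strengths and relays of the preceding one, and that the laws of the outputs converge weakly to $\nu$. Then $\nu$ is regular. Both $g(x)$ and $G(x)$ lie within the factor $e^{52\gamma_0}$ of $\pi(x_0)$, where $\pi$ is the law of two independent bits of mean $p$.*

*Proof.* Let $e^k_t(x,s_t)$ be the factor by which rule (2) changes the probability of $u_t$. It equals 1 unless $t$ has level $k$. If $j_t=2k+i$, it equals $1+\gamma_ks_t(i)$ for $u_t=1$, and $1-\gamma_ks_t(i)\frac p{1-p}$ for $u_t=0$. For a fixed $x$ and $m\le0\le n$, put
$$\Lambda^k_{m,n}(x)=\mathbb E\prod_{t=m}^ne^k_t(x,s^k_t),$$
where $s^k$ is produced by the relay from $x$, and the expectation is over $\omega^k$.

Let $x,x'$ differ only at 0. For a fixed signal, (1) shows that at most four factors of the product change. Each changes by a ratio at most $\frac{1+\gamma_k}{1-\gamma_k}\le e^{3\gamma_k}$. The law of the signal changes by a factor at most $e^{\gamma_k}$. Thus
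$$e^{-13\gamma_k}\le\Lambda^k_{m,n}(x)/\Lambda^k_{m,n}(x')\le e^{13\gamma_k}.\tag{7}$$
This bound does not depend on the memory of the relay.

The ratio in (7) has the form $\mathbb E_{m,n}\varphi$ of Fact 5. The weights are the factors for $x'$, and $\varphi$ is the product of the boundedly many ratios of factors that can change. Take $x'_0=(0,0)$. Then the ratio converges uniformly in $x$, as $m\to-\infty$ and $n\to\infty$, to a continuous function $\rho_k(x)$. The limit is the same if $\omega^k$ is fixed left of $m$.

By (7), the product $\rho=\prod_k\rho_k$ converges uniformly, and $|\log\rho|\le26\gamma_0$. Writing $x^{(d)}$ for $x$ with the symbol $d$ at 0, define
$$G(x)=\frac{\pi(x_0)\rho(x)}{\sum_d\pi(d)\rho(x^{(d)})}.$$
This function is continuous, and lies within the factor $e^{52\gamma_0}$ of $\pi(x_0)$.

In the $l$-th stage, condition on the hidden point and on all noise before time $m$. This fixes the output before $m$. Since the relays read only the past and have independent noises, the conditional probability of a word $x[m,n]$ is
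$$\prod_{t=m}^n\pi(x_t)\,e^l_t(x,s^l_t)\cdot\prod_{k<l}\Lambda^k_{m,n}(x),$$
where each $\Lambda^k_{m,n}$ is computed with $\omega^k$ fixed left of $m$. Changing $x_0$ alters $\prod_te^l_t$ by a factor at most $e^{12\gamma_l}$.

So the conditional probability of $x_0$, given also the other symbols in $[m,n]$, equals $G(x)$ up to $O(\gamma_l)+o(1)$, uniformly. Average out the hidden point and the noise, and let $[m,n]$ grow. By martingale convergence, the two-sided conditional probabilities of $x^l$ are within $O(\gamma_l)$ of $G$.

Let $\nu_l$ be the law of $x^l$. For every cylinder $C$ not involving the coordinate 0, we have shown that
$$\nu_l(C\cap\{x_0=d\})=\int_CG(x^{(d)})\,d\nu_l+O(\gamma_l).$$
Since $G$ is continuous, this becomes an exact identity for $\nu$ in the limit.

The same argument with $n=0$ throughout produces $g$. $\square$

It remains to put the pieces together.

*Proof of Theorem 1. Adjusting the entropy.* The output of every stage has entropy at most $H(p)+H(2p)<h/2$. Fix a continuous family of strictly positive probability vectors $\mathbf q(e)$, for $e\in[h/2,h]$, on one finite alphabet, such that $\mathbf q(e)$ has entropy $e$. Supplement $x^k$ with an independent i.i.d. process $z^k$ of distribution $\mathbf q(h-h(x^k))$.

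The process $X_k=(x^k,z^k)$ has entropy $h$. If the stage is faithful, then by Fact 2, $X_k$ is isomorphic over $Y_k$ to $Y_k$ times a Bernoulli shift.

*The induction.* Choose $\gamma_0$ small. By Fact 1, write the given system as $Y_0\times\mathbf B$, with $h(Y_0)$ so small that Fact 3 applies to the times of address 1. This gives a faithful stage 0, the component $s(0)$ being arbitrary. By Ornstein's theorem, $X_0$ is isomorphic to the given system. So it is the process of a generator $Q_0$.

Suppose that $Q_k$ is a generator with process $X_k$. Choose $m_k$ such that the $Q_k$-name on $[-m_k,m_k]$ determines $Q_0$ with probability of error less than $2^{-k}$. Put
$$\epsilon_k=2^{-k}\big/\max_{i\le k}(2m_i+1).$$
Enumerate the test functions, and apply Lemma 1 to the first $k$ of them, with a tolerance $\epsilon'<\epsilon_k$.

By (a) and Fano's inequality, the entropies of $x^k$ and $x^{k+1}$ are close when $\epsilon'$ is small. So are the distributions of $z_0^k$ and $z_0^{k+1}$. Thus, for small enough $\epsilon'$, the processes $X_k$ and $X_{k+1}$ have a joining over $Y_{k+1}$ in which their zero coordinates differ with probability less than $\epsilon_k$.

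Since $Y_k$ is $Y_{k+1}$ times a Bernoulli shift, both processes are isomorphic over $Y_{k+1}$ to the same product $Y_{k+1}\times\mathbf B'$, where $h(\mathbf B')=h-h(Y_{k+1})$. Apply Lemma 0 to their zero coordinates. It yields a generator $Q_{k+1}$ of the given system, with process $X_{k+1}$, which differs from $Q_k$ on a set of measure less than $\epsilon_k$.

*The limit.* The partitions $Q_k$ converge to a partition $Q$. The $Q$-name on $[-m_k,m_k]$ determines $Q_0$ with error less than
$$2^{-k}+(2m_k+1)\sum_{l\ge k}\epsilon_l\le3\cdot2^{-k}.$$
So $Q$ is a generator. Its process is the product of $\nu=\lim\nu_k$ with an i.i.d. process $z$ of strictly positive distribution. By Lemma 2 this process is regular. It satisfies the estimate in the theorem if $\gamma_0$ is small enough.

*Uniqueness.* Consider another stationary measure with the same $g$, or the same $G$, as this product. These functions factorize, so under that measure $z$ is again i.i.d. and independent of $x$. It therefore suffices to prove uniqueness for $\nu$.

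Fix a test function $f$ and $\varepsilon>0$. Integrated over any cylinder in the past, property (b) passes to the weak limit. Choosing $k$ large, we find an $n$ such that, almost surely,
$$\Big|\,\mathbb E_\nu[A_nf\mid x_t,\ t<0]-\int f\,d\nu\,\Big|\le\varepsilon.$$
The function $A_nf\circ\sigma^{in}$ depends only on coordinates less than $(i+1)n$. So Azuma's martingale inequality gives a $\kappa>0$ such that, for all multiples $m$ of $n$,
$$\nu\Big\{\Big|A_mf-\int f\,d\nu\Big|>2\varepsilon\Big\}\le2e^{-\kappa m}.$$
This event depends on $m+O(1)$ consecutive coordinates. If a stationary measure $\nu'$ has the same $g$ or the same $G$ as $\nu$, then by Fact 6 the $\nu'$-probability of the event also tends to zero. Hence $|\int f\,d\nu'-\int f\,d\nu|\le2\varepsilon$. Since $f$ and $\varepsilon$ are arbitrary, $\nu'=\nu$. $\square$

## Consequences for tails and limit laws

The first assertion of Theorem 2 is a known feature of Gibbs measures; see [H-S] for Markov fields. We include the short argument. What is new is that, by Theorem 1, it applies to every system.

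*Proof of Theorem 2(1).* The two-sided tail $\mathcal T$ is invariant. It contains the one-sided tail, which is the Pinsker sigma-field. It is also contained in the sigma-field of the exterior of any interval. So Fact 6 gives
$$H(\mathcal P^m\mid\mathcal T)\ge H(\mathcal P^m)-o(m).$$
Thus the process has full entropy relative to $\mathcal T$. The factor $\mathcal T$ therefore has entropy zero, and equals the Pinsker sigma-field. The characterization of K-automorphisms now follows from Theorem 1. $\square$

*Proof of Theorem 2(2).* Let $c=\min G>0$. Given any set of other coordinates, each symbol has conditional probability at most $1-c$. Fix $r\ge3$. Let $B$ be any block of length $n\ge r^2$, and put $m=\lfloor n/r\rfloor$, so that $rm\le n<(r+1)m$. Let $S=m\mathbb Z$, and condition on all symbols outside $S$.

Call an interval $[lm,(l+1)m)$ a *piece*. We claim that $B$ starts in a given piece with conditional probability at most $2(1-c)^{r-2}$.

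Take $l=0$. Call $i\in[0,m)$ *possible* if $B$, placed at $i$, agrees with $x$ outside $S$. Each possible $i$ prescribes the symbols at $m,2m,\dots,(r-2)m$. It suffices to show that there are at most two different prescriptions.

Suppose that $i$ and $i'=i+d$ are possible, with $d>0$. Then $B_b=B_{b+d}$ whenever $0\le b<n-d$ and $i'+b\notin S$. Take any possible $i''\ne i'$ and any $s\in\{m,2m,\dots,(r-2)m\}$. The index $b=s-i''$ meets both conditions, so
$$B_{s-i''}=B_{s+d-i''}=x_{s+d}.$$
Thus all possible positions other than $i'$ give the same prescription. This proves the claim.

Starting at 0, alternately keep a *group* of $r^2$ pieces and discard $r+1$ pieces. Let $E_J$ be the event that $B$ starts in the group $J$ at a time in $[1,t/\mu(B)]$, and let $p_J$ be its conditional probability. Then
$$p_J\le\delta_r:=2r^2(1-c)^{r-2},\qquad\mathbb E\sum_Jp_J\le t.$$

Under our conditioning, the events $E_J$ depend on disjoint subsets of $S$, each of at most $2r^2$ sites. The sites of $S$ are $m$ apart and $G$ is uniformly continuous. Changing one symbol at a time, as in Fact 6, we see that further conditioning on all other sites of $S$ multiplies $p_J$ by at most some $\kappa_m\ge1$. Here $\kappa_m\to1$ as $m\to\infty$ with $r$ fixed.

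Take $r$, and then $m$, so large that $\kappa_m\delta_r<1$, and put $\kappa'=\kappa_m/(1-\kappa_m\delta_r)$. By successive conditioning and Jensen's inequality,
$$\mu\Big(\bigcap_JE_J^c\Big)\ge\mathbb E\prod_J(1-\kappa_mp_J)\ge\mathbb E\exp\Big(-\kappa'\sum_Jp_J\Big)\ge e^{-\kappa't}.$$
The discarded times form a fraction at most $2/r$ of $[1,t/\mu(B)]$. Hence
$$F_B(t)\le1-e^{-\kappa't}+2t/r.$$
Repelling with intensity $\epsilon$ can occur only for $t\le\log(1/\epsilon)$. Choosing first $r$ and then $n$ large, we exclude it for all blocks $B$ at once. $\square$

**Remark 1.** For a Gibbs generator, $\limsup_nF_{x[0,n)}(t)\le1-e^{-t}$ therefore holds at *every* point $x$. The same is true for cylinders growing in both directions in any manner.

## Example

We now prove Theorem 3. The construction is in the tradition of the hierarchical examples of Ornstein [O] and Feldman [F]. It has very slowly changing regimes which remain recognizable after a fixed fraction of the symbols has been altered.

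*Construction.* Let $q_0=64$ and $q_{k+1}=q_k^2$. A *$k$-color* is a triple of elements of the field with $q_k$ elements. Its first entry is its *abscissa*. We identify the $(k+1)$-colors with the polynomials of degree at most 5 over this field. Each entry supplies two coefficients, and the constant term comes from the third entry.

We will choose integers $1=\ell_0<\ell_1<\cdots$. Let $\lambda_t$ be i.i.d. with $\mathbb P\{\lambda_t\ge k\}=1/\ell_k$. A new *$k$-cell* begins at each $t$ with $\lambda_t\ge k$.

Inside a $(k+1)$-cell whose color is the polynomial $P$, give the $k$-cells independent colors $(a,P(a),b)$, with $a,b$ independent and uniform. The color of a $k$-cell is then uniform, even given the color of its $(k+2)$-cell. This is because the constant term of $P$ is uniform and independent of the other coefficients. So these rules, with uniform marginals, consistently define a stationary coloring of all cells. Let $x_t$ be the 0-color of $t$.

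*The K property.* Fix $m$. For large $k$, the interval $[0,m)$ lies in a single $k$-cell with probability close to 1. For large $n$, with probability close to 1, its $(k+1)$-cell misses $(-\infty,-n]$. On these events, given $\lambda$, the color of the $k$-cell is uniform and independent of $x(-\infty,-n]$. The conditional law of $x[0,m)$ then depends only on $\lambda_1,\dots,\lambda_{m-1}$, which are independent of $x(-\infty,-n]$. Thus $x[0,m)$ is asymptotically independent of the remote past, and the process is K.

*Choice of the scales.* Given $\ell_0,\dots,\ell_k$, call an interval $[iL_k,(i+1)L_k)$ *balanced* if no abscissa of a $k$-color occupies more than $2L_k/q_k$ of its sites. Choose $L_k$ so large that this fails with probability less than $1/q_k$. Call the interval *good* if it is balanced and lies in one $(k+1)$-cell. We will have $\ell_{k+1}>q_kL_k$, so it is good with probability greater than $1-2/q_k$.

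A realization is *$(K,n)$-typical* if $[0,n)$ lies in one $K$-cell and, for every $k<K$, the good intervals of length $L_k$ contained in $[0,n)$ cover at least $(1-3/q_k)n$ sites.

The cells and abscissas form a factor of an i.i.d. process. By the ergodic theorem, there is an $n_K\ge K$, depending only on the earlier choices, with the following property. For $n\ge n_K$, the probability that $[0,n)$ lies in one $K$-cell but the realization is not typical is at most $1/K$. Choose
$$\ell_K>\max\{\ell_{K-1},\ q_{K-1}L_{K-1},\ K2^{n_K^4}\}.$$
From now on $n\in[n_K,n_K^2]$. These lengths form a set of upper density 1, and typicality has probability tending to 1 along it.

*The colors survive errors.* Take two $(K,n)$-typical realizations with different $K$-colors. Let $a_k$ be the fraction of $[0,n)$ on which their $k$-colors agree, so that $a_K=0$.

Two different polynomials agree at no more than five abscissas. So on an interval that is good for both realizations and has different $(k+1)$-colors in them, the $k$-colors agree on a fraction at most $10/q_k$. It follows that $a_k\le a_{k+1}+16/q_k$, and hence $a_0<1/2$.

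Now let $Q$ be any finite generator. Some finite code of the $Q$-process recovers $x_0$ with probability of error less than $1/10$. By the ergodic theorem, with probability tending to 1, the $Q$-name on $[0,n)$ recovers $x[0,n)$ with fewer than $n/8$ errors. Two typical realizations with this property and the same $Q$-name have $a_0\ge3/4$, so they have the same $K$-color. Therefore, with probability tending to 1, the $K$-color of time 0 is a function $\chi(B)$ of the $Q$-block $B$ on $[0,n)$.

*Attracting.* Suppose that $B$ starts at some time in $[1,t/\mu(B)]$. Then time 0 has $K$-color $\chi(B)$, or a new $K$-cell begins in this interval, or $B$ occurs in it under a different $K$-color. So
$$F_B(t)\le q_K^{-3}+\frac{t}{\mu(B)\ell_K}+t\,\mathbb P\{\text{the }K\text{-color of }0\text{ is not }\chi(B)\mid B\}.$$
The blocks with $\mu(B)<2^{-n^2}$ have vanishing total measure. For the other blocks, the second term is at most $t/K$. The third term tends to zero in mean. Thus $Q$ attracts strongly.

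Finally, with probability tending to 1, the $Q$-blocks on $[0,n)$ and on $[2n,3n)$ reveal the same uniformly distributed color. Consider, for each of the two blocks, the event that it reveals a color from a fixed half of the $K$-colors. The covariance of these events tends to $1/4$. Hence the $Q$-process is not strongly mixing in the sense of Rosenblatt. $\square$

**Remark 2.** Both conclusions were known for a *typical* partition of any ergodic system of positive entropy, by [D-L] and by Weiss [W] respectively. Here they hold for every finite generator, including the Gibbs generators of Theorem 1.

## Questions

**Question 1.** For a K-automorphism, can the Gibbs generator be chosen so that its law is unique among all measures with the same $G$, stationary or not?

**Question 2.** Can $G$ be derived from an absolutely summable shift-invariant interaction?

**Question 3.** Does the two-sided part of Theorem 1 hold for free actions of $\mathbb Z^d$? The weak Pinsker theorem is available there, but Fact 5 is not.

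**Question 4.** Which systems have a finite generator with the exponential limit law along the full sequence of lengths? All Bernoulli shifts of finite entropy do, and by Theorem 3 some K-automorphisms do not.

## References

[A] T. Austin, *Measure concentration and the weak Pinsker property*, Publ. Math. IHÉS 128 (2018).

[B-C-J-Ö] N. Berger, D. Conache, A. Johansson, A. Öberg, *Doeblin measures: uniqueness and mixing properties*, arXiv preprint (2023).

[B-E-E-L] R. Bissacot, E. Endo, A. van Enter, A. Le Ny, *Entropic repulsion and lack of the g-measure property for Dyson models*, Comm. Math. Phys. 363 (2018).

[B-K] M. Bramson, S. Kalikow, *Nonuniqueness in g-functions*, Israel J. Math. 84 (1993).

[D-L] T. Downarowicz, Y. Lacroix, *The law of series*, Ergodic Theory Dynam. Systems 31 (2011); arXiv:math/0601166 and arXiv:0810.4504.

[F] J. Feldman, *New K-automorphisms and a problem of Kakutani*, Israel J. Math. 24 (1976).

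[F-G-M] R. Fernández, S. Gallo, G. Maillard, *Regular g-measures are not always Gibbsian*, Electron. Commun. Probab. 16 (2011).

[G] B. M. Gurevič, *On one- and two-sided regularity of stationary random processes*, Soviet Math. Dokl. 14 (1973).

[H-S] F. den Hollander, J. Steif, *On K-automorphisms, Bernoulli shifts and Markov random fields*, Ergodic Theory Dynam. Systems 17 (1997).

[Ho] C. Hoffman, *A Markov random field which is K but not Bernoulli*, Israel J. Math. 112 (1999).

[I-P] R. B. Israel, R. R. Phelps, *Some convexity questions arising in statistical mechanics*, Math. Scand. 54 (1984).

[Ka] S. Kalikow, *Infinite partitions and Rokhlin towers*, Ergodic Theory Dynam. Systems 32 (2012).

[K-K-W] S. Kalikow, Y. Katznelson, B. Weiss, *Finitarily deterministic generators for zero entropy systems*, Israel J. Math. 79 (1992).

[Ke] M. Keane, *Strongly mixing g-measures*, Invent. Math. 16 (1972).

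[Ki] J. C. Kieffer, *Zero-error stationary coding over stationary channels*, Z. Wahrsch. Verw. Gebiete 56 (1981).

[Mc] C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics (1989).

[M-T] F. McSherry, K. Talwar, *Mechanism design via differential privacy*, Proc. 48th FOCS (2007).

[O] D. S. Ornstein, *Ergodic Theory, Randomness, and Dynamical Systems*, Yale University Press, 1974.

[O-W] D. S. Ornstein, B. Weiss, *Every transformation is bilaterally deterministic*, Israel J. Math. 21 (1975).

[Q] A. Quas, *A $C^1$ expanding map of the circle which is not weak-mixing*, Israel J. Math. 93 (1996).

[T] J.-P. Thouvenot, *Quelques propriétés des systèmes dynamiques qui se décomposent en un produit de deux systèmes dont l'un est un schéma de Bernoulli*, Israel J. Math. 21 (1975).

[W] B. Weiss, *Some generic properties of processes*, arXiv:2507.21620.
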